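\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}
\title{Coulomb's Law of Dry Friction from Hamiltonian Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it ``The mechanism of power loss is that as the slider snaps over the bumps, the bumps deform and then generate waves and atomic motions and, after a while, heat, in the two bodies.''} --- R.\,P.~Feynman

\section*{Abstract}
A rigid block with a periodically corrugated face slides on a semi-infinite harmonic solid, which it touches at one spot. The equations of motion are Hamiltonian and contain no damping. When the contact is bistable, we prove that the macroscopic motion of the block obeys Coulomb's law of dry friction, with explicit static and kinetic friction forces $F_s>F_k>0$. At a small constant speed $v$, the mean friction force is $F_k+Bv^{2/3}+o(v^{2/3})$, with an explicit constant $B$. We also show that friction survives the limit $v\to0$ exactly when the Prandtl--Tomlinson parameter exceeds one. The results apply to a scalar elastic half-space and, for an explicit range of corrugations, to the simple cubic harmonic crystal.

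\tableofcontents

\section{Introduction}
Coulomb's experiments on dry solids led to a law that is still in daily use. A body lying on a support does not move until the force $F$ pulling it reaches a threshold $F_s$. Once it slides, it is opposed by a smaller force $F_k$, which hardly depends on its speed. For a body of unit mass at position $x$,
\begin{equation}\label{coulomb}
x''=F-F_k\sign x'\quad\text{where }x'\ne0,\qquad |F|\le F_s\quad\text{where }x'=0 .
\end{equation}
This law is singular at zero velocity, so it cannot come from the linear response of the support. The problem addressed here is to derive it from reversible equations of motion.

The accepted explanation goes back to Prandtl and Tomlinson \cite{Pr,To}. A soft contact has several equilibria and jumps between them, and each jump loses a fixed amount of energy, however slow the motion. Their model predicts the value of $F_k$ \cite{HBH} and a correction of order $v^{2/3}$ \cite{Fi,FF}. The loss itself, however, is put in by hand, as a viscous force; see the review \cite{V}. The rigorous derivations of dry friction and related laws in \cite{Mi,MT,GD} also start from viscous equations. The elastic origin of the hysteresis is discussed in \cite{CN}. Sliding on an undamped semi-infinite crystal has been simulated in \cite{BVST}, and phonon friction without jumps has been computed by linear response in \cite{P}. Rigorous Hamiltonian models are known for friction proportional to the velocity \cite{BD}, for Cherenkov friction \cite{FG} and for radiation damping \cite{KSK}. In all three, the force vanishes with the velocity. We know of no earlier proof of \eqref{coulomb}, or of the $v^{2/3}$ law, for a Hamiltonian system.

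We consider a block of mass $M$, with position $X\in\R$ and momentum $P$. The displacement of the substrate is $\varphi$, its momentum is $\Pi$, and its frequency operator is an injective self-adjoint operator $\Omega\ge0$ on a real Hilbert space. The displacement of the contact is $u=\langle\rho,\varphi\rangle$, where $\rho$ is a vector in the domain of $\Omega^{-1}$. The Hamilton functional is
\begin{equation}\label{ham}
H=\frac{P^2}{2M}+\frac12\|\Pi\|^2+\frac12\|\Omega\varphi\|^2+V(X-u).
\end{equation}
With an external force $F$ on the block, the equations of motion are
\begin{equation}\label{eom}
M\ddot X=F-f,\qquad \ddot\varphi=-\Omega^2\varphi+f\rho,\qquad f:=V'(y),\quad y:=X-u .
\end{equation}
The substrate always has finite energy. For $t\ge0$ we set
\[
\Gamma(t):=\langle\Omega^{-1}\rho,\cos(\Omega t)\Omega^{-1}\rho\rangle,\qquad g:=-\Gamma',\qquad \Gamma_1(t):=\int_t^\infty\Gamma(s)\,ds .
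\]
For such kernels we write $\hat g(\omega)=\int_0^\infty e^{i\omega t}g(t)\,dt$ and $(g*a)(t)=\int_0^\infty g(s)a(t-s)\,ds$. The following assumptions are in force throughout.
\begin{itemize}
\item[(i)] $\Gamma_1,\Gamma,\Gamma',\Gamma''$ are bounded by a multiple of $k(t):=(1+t)^{-3/2}$.
\item[(ii)] There is $\omega_m\in(0,\infty]$ such that $\sigma:=\operatorname{Re}\hat\Gamma$ is positive for $|\omega|<\omega_m$ and zero for $|\omega|\ge\omega_m$.
\item[(iii)] $V$ is smooth, even and $2\pi$-periodic, and $V'''<0$ on $(0,\pi)$. The standard example is $V=-A\cos y$ with $A>0$.
\item[(iv)] $C_*V''(0)<1$, where $C_*:=-\hat g(\omega_m)$ if $\omega_m<\infty$, and $C_*:=0$ otherwise.
\end{itemize}
Condition (iv) prevents the contact from trapping a vibration above the phonon band. Three numbers will govern the friction:
\begin{equation}
C:=\Gamma(0),\qquad \gamma:=\int_0^\infty\Gamma(t)\,dt>0,\qquad \eta:=-CV''(\pi).
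\end{equation}
Here $C$ is the compliance of the contact and $\eta$ is the Prandtl--Tomlinson parameter. The two basic substrates, verified in Appendix \ref{app:ex}, are these.
\begin{itemize}
\item {\bf Continuum.} $\Omega^2$ is the Neumann Laplacian on a half-space of $\R^3$, and $\rho$ is a Gaussian centered on the boundary. Then (i), (ii) and (iv) hold for every $V$.
\item {\bf Crystal.} $\Omega^2$ is the graph Laplacian of $\mathbb Z^2\times\{0,1,2,\dots\}$, and $u$ is the displacement of one surface atom. Then (i) and (ii) hold, with $C=0.3387\ldots$, $\gamma=1/(2\pi)$ and $C_*=1/6$.
\end{itemize}

Our main result is that a heavy, slow block obeys \eqref{coulomb} on macroscopic scales. For $V=-A\cos y$ this holds on the continuum if $1<\eta<4.603$, and on the crystal if $2.952\le A<6$.

The obstacle is that elimination of the substrate yields an equation with memory. On the crystal its kernel decays slowly, and the frequencies above the band are not damped at all. The waves emitted in an unbounded number of earlier jumps must be shown not to trigger the next jump too early. We use an a priori estimate that combines the energy balance with a frequency-domain inequality of the kind introduced in control theory by Popov and Yakubovich \cite{Y}. We also use limit trajectories, as in \cite{GLS,KK}. Near a jump, the equation with memory reduces to the Riccati equation known from relaxation oscillations \cite{MR}.

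The theorems are stated in Section \ref{sec:main}. Section \ref{sec:eff} derives the effective equation for the contact, Section \ref{sec:slow} studies its slowly driven solutions, and Section \ref{sec:proof} deduces the theorems. The longer estimates are proved in Appendices \ref{app:ker} to \ref{app:ex}.

\section{The Main Theorems}\label{sec:main}
For given $X$ and $y$, the least potential energy is $E_X(y):=V(y)+(X-y)^2/(2C)$. The critical points of $E_X$, called {\it equilibria at $X$}, are the solutions of
\[
\Phi(y)=X,\qquad \Phi(y):=y+CV'(y).
\]
There are finitely many. If $\eta\le1$, then $\Phi$ is strictly increasing and there is just one.

Let $\eta>1$. Then $\Phi'$ has a single zero $y_*$ in $(0,\pi)$. The function $\Phi$ increases on $[-y_*,y_*]$ and decreases on $[y_*,2\pi-y_*]$, and $X_*:=\Phi(y_*)>\pi$. Let $y_0:[-X_*,X_*]\to[-y_*,y_*]$ be the inverse of $\Phi$. The stable branches of equilibria are $y_n(X):=2\pi n+y_0(X-2\pi n)$, $n\in\mathbb Z$.

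We call the contact {\it bistable} if $\eta>1$ and $X_*<2\pi$. For $V=-A\cos y$ this is the familiar single-slip regime $1<\eta<4.6033\ldots$; see \cite{V}.

A {\it slip orbit} is a nonconstant continuous solution $Y$ of $Y+g*V'(Y)=X_*$ on $\R$ with $Y(-\infty)=y_*$.

\begin{proposition}\label{prop:slip}
If $\eta>1$, there is exactly one slip orbit, up to time translation. As $t\to\infty$ it converges to an equilibrium $y_+>y_*$ with $E_{X_*}(y_+)<E_{X_*}(y_*)$.
\end{proposition}

We say that $y_+$ is {\it stable} if $\Phi'(y_+)>0$. Then $y_+=y_n(X_*)$ for some $n\ge1$. For a bistable contact, the only equilibria at $X_*$ are $y_*$ and $y_1(X_*)$, so $y_+$ is stable and $n=1$. We put $F_s:=\max V'$ and, for stable $y_+$,
\begin{equation}\label{const}
F_k:=\frac{E_{X_*}(y_*)-E_{X_*}(y_+)}{2\pi n},\qquad
B:=\frac{\zeta\,(y_+-y_*)}{2\pi n\,C^2}\Big(\frac{2\gamma^2}{|V'''(y_*)|}\Big)^{1/3}.
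\end{equation}
Here $-\zeta=-2.338\ldots$ is the largest zero of the Airy function. Since $\frac{d}{dX}E_X(y_0(X))=V'(y_0(X))$, the number $F_k$ is the mean of $V'(y_0(X))$ over $[X_*-2\pi n,X_*]$. Hence $0<F_k<F_s$.

The macroscopic limit has two small parameters: the ratio $\eps$ of microscopic to macroscopic lengths, and the typical speed $v$. We fix $F\in C^2[0,T]$ and $x_1\in\R$, and set
\begin{equation}\label{scaling}
M=\frac1{\eps v^2},\qquad \tau=\eps vt,\qquad x^{\eps,v}(\tau)=\eps X(t).
\end{equation}
The external force at time $t$ is $F(\tau)$. Initially $X=0$ and $\dot X=x_1v$. The initial state of the substrate is arbitrary, with energy bounded independently of $\eps$ and $v$.

\begin{theorem}\label{thm:coulomb}
Let $\eps\to0$ and $v\to0$, with no relation between them. Then the family $x^{\eps,v}$ is precompact in $C^1[0,T]$. Every limit $x$ has a Lipschitz derivative and the following properties.
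\begin{itemize}
\item[(a)] If the contact is bistable, $x$ satisfies \eqref{coulomb} almost everywhere.
\item[(b)] If $\eta>1$, then $(F-x'')\sign x'\ge F_0$ almost everywhere on $\{x'\ne0\}$. Here $F_0>0$ depends only on $V$ and the substrate.
\item[(c)] Suppose that $x_1=0$, $F(0)=0$, and $\varphi=\Pi=0$ initially. If $|F|<F_s$ on $[0,\tau_0)$, then $x=0$ on $[0,\tau_0]$.
\end{itemize}
\end{theorem}

For a bistable contact this determines the limit in the two classical experiments. If $F=0$ and $x_1>0$, then $x'(\tau)=\max(x_1-F_k\tau,0)$, so the block stops in finite time. If, in (c), $F>F_s$ after $\tau_0$, then the block breaks loose at $\tau_0$ and continues with $x''=F-F_k$.

Next, let the block be driven at constant speed, $X(t)=vt$ with $v>0$. Denote by $\bar f(v)$ any limit point of $t^{-1}\int_0^tf(s)\,ds$ as $t\to\infty$.

\begin{theorem}\label{thm:steady}
The following statements hold as $v\to0$. In (a)--(c) they are uniform over all initial states of the substrate.
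\begin{itemize}
\item[(a)] If $\eta\le1$, then $\bar f(v)\to0$. If $\eta<1$, then
\[
\bar f(v)=\frac{\gamma v}{2\pi}\int_0^{2\pi}\frac{V''(y)^2}{1+CV''(y)}\,dy+o(v).
\]
\item[(b)] If $\eta>1$, then $\bar f(v)\ge F_0-O(v)$.
\item[(c)] If the contact is bistable, then
\begin{equation}\label{law}
\bar f(v)=F_k+Bv^{2/3}+o(v^{2/3}).
\end{equation}
\item[(d)] If $\varphi=\Pi=0$ initially, \eqref{law} holds whenever $\eta>1$ and $y_+$ is stable.
\end{itemize}
\end{theorem}

\begin{remark}
Outside the bistable regime, the stability of $y_+$ is a hypothesis. We expect it to hold generically, but do not prove this. Also, if a block has slid and stopped, Theorem \ref{thm:coulomb} does not say at which force in $[F_k,F_s]$ it starts again.
\end{remark}

Below, constants implied by $\lesssim$ and $\asymp$ depend only on $V$ and the substrate, unless we say otherwise.

\section{Effective Contact Dynamics, and Wellposedness}\label{sec:eff}
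In the variables $(X,P,\Omega\varphi,\Pi)$, the system \eqref{eom} is a globally Lipschitz perturbation of a linear group. It therefore has a unique global mild solution, and $\frac{d}{dt}H=F\dot X$. The substrate equation is also globally solvable when $X(t)$ is prescribed. Duhamel's formula gives
\begin{equation}\label{duh}
u(t)=w_0(t)+\int_0^tg(t-s)f(s)\,ds,
\end{equation}
where $w_0(t):=\langle\Omega^{-1}\rho,\cos(\Omega t)\Omega\varphi(0)+\sin(\Omega t)\Pi(0)\rangle$.

It is convenient to work on the whole time axis. A {\it trajectory of speed at most $v$} is a triple $(X,w,y)$ of continuous functions on $\R$ such that $X$ is Lipschitz, $|\dot X|\le v$, and
\begin{equation}\label{eff}
y+g*V'(y)=X-w .
\end{equation}
If $X$ is constant and $w=0$, we call $y$ a {\it frozen solution at $X$}. Equation \eqref{eff} is unchanged if $2\pi$ is added to $X$ and $y$, or if all three functions change sign.

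\begin{proposition}\label{prop:ext}
A solution with $|\dot X|\le v$ on $[0,\infty)$ extends to a trajectory of speed at most $v$. The norm $\|w\|_{H^1(\R)}$ is bounded in terms of the initial energy of the substrate. If $X=0$ and $\varphi=\Pi=0$ initially, one can take $w=0$, and $X=y=0$ for $t\le0$.
\end{proposition}

\begin{proof}
The spectral measures of $\Omega$ in $\Omega^{-1}\rho$ and in $\rho$ have densities $\frac2\pi\sigma(\omega)$ and $\frac2\pi\omega^2\sigma(\omega)$. Both are bounded, because $\Gamma$ and $\Gamma''$ are integrable. By Plancherel's theorem, $\|w_0\|_{H^1}\lesssim\|\Omega\varphi(0)\|+\|\Pi(0)\|$.

Put $X=X(0)$ for $t\le0$. Let $y$ be an equilibrium at $X(0)$ for $t\le-1$, and interpolate linearly on $[-1,0]$. In the last case of the proposition, choose the equilibrium $0$. Define $w$ by \eqref{eff}. Then $w$ vanishes for $t\le-1$ and is Lipschitz on $[-1,0]$. For $t\ge0$, \eqref{duh} gives
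\[
w(t)=w_0(t)-\Gamma(t)f(0)+\int_{-1}^0\Gamma(t-s)\dot f(s)\,ds .
\]
The bound follows from (i).
\end{proof}

The distance from equilibrium is measured by
\[
r:=X-\Phi(y).
\]
Suppose that $w\in H^1$. Since $g(0)=0$ and $g'\in L^1$, we have $\dot y\in L^\infty+L^2$. Integration by parts gives $g*f=Cf-\Gamma*\dot f$. Hence
\begin{equation}\label{ids}
r=w-\Gamma*\dot f,\qquad \dot y=\dot X-\dot w-g*\dot f .
\end{equation}
The function $G:=r^2/(2C)-E_X(y)$ is bounded in terms of $\|w\|_\infty$, and $\dot G=-f\dot X-r\dot f$. This yields the energy balance
\begin{equation}\label{balance}
\dot f\,(\Gamma*\dot f)=\dot G+f\dot X+w\dot f .
\end{equation}

\section{Slowly Driven Solutions of \eqref{eff}}\label{sec:slow}
We start with two facts about the kernels. Let $\mathcal A$ be the convolution algebra of measures $c\,\delta_0+a(t)\,dt$ on $[0,\infty)$ with $\sup|a|/k<\infty$, normed by $|c|+\sup|a|/k$. Put $\kappa:=C/\gamma$.

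\begin{lemma}\label{lem:ker}
\begin{itemize}
\item[(1)] If $\Phi'(\bar y)>0$, then $\delta_0+V''(\bar y)g$ has an inverse $R_{\bar y}\in\mathcal A$, which depends continuously on $\bar y$.
\item[(2)] There is a function $h$ with $|h|\lesssim k$ such that every trajectory with $w=0$ satisfies
\begin{equation}\label{ode}
\frac{d}{dt}\,(y+h*r)=\dot X+\kappa r .
\end{equation}
\end{itemize}
\end{lemma}

This is proved in Appendix \ref{app:ker}. The basic a priori estimate, proved in Appendix \ref{app:apriori}, is the following.

\begin{proposition}\label{prop:apriori}
Consider a trajectory of speed at most $v\le1$ with $\|w\|_{H^1}\le W$, and a bounded interval $I$. Constants $c_W$ may depend on $W$.
\begin{itemize}
\item[(1)] $\int_I(\dot y^2+r^2)\,dt\le c_W(1+v|I|)$.
\item[(2)] If $\eta>1$, there are $F_0,c>0$, independent of $W$, such that whenever $X$ is nondecreasing on $I$,
\[
\int_I(f-F_0)\dot X\,dt\ge-c_W\big(1+v\log^2(2+|I|)\big)-c\,v^2|I| .
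\]
\item[(3)] Every frozen solution $Y$ at $X$ converges to equilibria as $t\to\pm\infty$. Unless $Y$ is constant, $E_X(Y(+\infty))<E_X(Y(-\infty))$.
\end{itemize}
\end{proposition}

A {\it slow sequence} is a sequence of trajectories of speeds $v\to0$, together with time intervals $I$, such that $X$ is nondecreasing on $I$ and $\sup_I|w|\to0$. We suppress the index and consider only times in $I$. Times $\bar t$ are {\it interior} if their distance from $\R\setminus I$ tends to infinity. This is automatic if $I=\R$, or if $X(\bar t)$ stays a fixed distance away from the ends of $X(I)$.

The functions $g*f$ are uniformly bounded and uniformly Lipschitz. The Arzel\`a--Ascoli theorem and dominated convergence therefore give the following principle.
\begin{itemize}
\item[(C)] If the times $\bar t$ are interior and $X(\bar t)\to X_\infty$, then a subsequence of $y(\bar t+\cdot)$ converges locally uniformly to a frozen solution at $X_\infty$.
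\end{itemize}

For the rest of this section, $\eta>1$. We first show that the contact cannot leave a stable branch before the branch ends.

\begin{lemma}\label{lem:stay}
For every compact interval $\mathcal K\subset(-X_*,X_*)$ there is $\theta_{\mathcal K}>0$ with the following property. Let $t'\le t''\le t'''$ be interior times of a slow sequence, with $t''-t'\to\infty$ and $X([t',t'''])\subset\mathcal K$. If $|y-y_0(X)|<\theta_{\mathcal K}$ on $[t',t'']$, then $y-y_0(X)\to0$ uniformly on $[t'',t''']$.
\end{lemma}

\begin{proof}
Let $Y$ be frozen at $X\in\mathcal K$, and put $\bar y=y_0(X)$ and $\nu=Y-\bar y$. Then
\[
\nu=-R_{\bar y}*g*\big(V'(Y)-V'(\bar y)-V''(\bar y)\nu\big),
\]
so $\sup_{t\le0}|\nu|\le c_{\mathcal K}\sup_{t\le0}\nu^2$. With $\theta_{\mathcal K}:=1/(2c_{\mathcal K})$, the bound $|\nu|\le\theta_{\mathcal K}$ on $(-\infty,0]$ forces $\nu=0$ there.

Let $\bar t$ be the first time in $[t'',t''']$ at which $|y-y_0(X)|=\theta_{\mathcal K}$. If there is none, let $\bar t$ maximize $|y-y_0(X)|$ on that interval. By (C) and the previous paragraph, $|y-y_0(X)|(\bar t)\to0$. So the first alternative eventually does not occur, and the lemma follows.
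\end{proof}

Let $\theta_0:=\theta_{[X_*-2,X_*-1]}$. We shall use the hypothesis
\begin{equation}\label{hyp}
|y-y_0(X)|<\theta_0\qquad\text{while }X\in[X_*-2,X_*-1].
\end{equation}
Fix $\delta>0$ so small that $\Phi(y)<X_*$ for $0<|y-y_*|\le\delta$. Then fix $d\in(0,\frac12]$ with $y_0(X_*-d)>y_*-\delta/2$. The {\it slip time} $t_1$ is the first time at which $X\ge X_*-d$ and $|y-y_*|=\delta$. If $y_+$ is stable, the {\it cycle} is the time interval on which $X_*-1\le X\le X_*-1+2\pi n$.

\begin{proposition}\label{prop:cycle}
Consider a slow sequence with $X(I)\supset[0,X_*+1]$.
\begin{itemize}
\item[(1)] Hypothesis \eqref{hyp} holds eventually if the contact is bistable. It also holds eventually if $I=\R$, $w=0$, and $X=y=0$ for $t\le0$.
\item[(2)] Assume \eqref{hyp}. Then $y-y_0(X)\to0$ uniformly for $X$ in compact subsets of $[X_*-1,X_*)$. Moreover $X(t_1)\to X_*$, and a subsequence of $y(t_1+\cdot)$ converges to a slip orbit.
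\item[(3)] Assume also that $y_+$ is stable and $X(I)\supset[0,X_*+2\pi n]$. Along that subsequence, for every $\theta>0$ there is $T_\theta$ such that eventually $|y-y_n(X)|<\theta$ from time $t_1+T_\theta$ to the end of the cycle. Along the whole sequence,
\begin{equation}\label{work}
\int_{\rm cycle}f\,dX\to2\pi nF_k ,
\end{equation}
and \eqref{hyp} eventually holds for $(X-2\pi n,\,y-2\pi n)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) In the bistable case choose $d_0>0$ with $2d_0<\min(1,2\pi-X_*)$. For $X\in[d_0,2d_0]$ the only equilibrium is $y_0(X)$. By Proposition \ref{prop:apriori}(3) it is also the only frozen solution. By (C), $y-y_0(X)\to0$ uniformly for these $X$. Now apply Lemma \ref{lem:stay} with $\mathcal K=[d_0,X_*-1]$. In the second case apply it with $\mathcal K=[0,X_*-1]$, $t'=-1/v$ and $t''=0$.

(2) Lemma \ref{lem:stay} gives $y-y_0(X)\to0$ for $X\in[X_*-\frac32,X_*-1]$. A second application, with a larger $\mathcal K$, gives the first assertion. It follows that $\liminf X(t_1)\ge X_*$.

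Suppose that, along a subsequence, $y$ stayed within $\delta$ of $y_*$ from $X=X_*-d$ until $X=X_*+2d'$, for a fixed small $d'>0$. Then (C) would give a frozen solution at $X_*+d'$ with values in $[y_*-\delta,y_*+\delta]$. That interval contains no equilibrium at $X_*+d'$, which contradicts Proposition \ref{prop:apriori}(3). Hence $t_1$ exists and $X(t_1)\to X_*$.

A limit $Y$ of $y(t_1+\cdot)$ is frozen at $X_*$. It satisfies $|Y-y_*|\le\delta$ for $t\le0$, with equality at $t=0$. So $Y$ is nonconstant and $Y(-\infty)=y_*$.

(3) We may take $\theta$ small. Choose $T_\theta$ with $|Y-y_+|<\theta/2$ on $[T_\theta,\infty)$. By locally uniform convergence there are times $t''$ with $t''-t_1\to\infty$ and $v(t''-t_1)\to0$, such that $|y-y_n(X)|<\theta$ on $[t_1+T_\theta,t'']$. Lemma \ref{lem:stay}, shifted by $2\pi n$, extends this bound to the end of the cycle.

Since we may start from any subsequence, $y-y_n(X)\to0$ along the whole sequence, uniformly for $X$ in compact subsets of $(X_*,X_*-1+2\pi n]$. This gives the shifted hypothesis. Together with (2) and the remark after \eqref{const}, it gives \eqref{work}.
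\end{proof}

At constant speed, the error in \eqref{work} can be computed.

\begin{proposition}\label{prop:delay}
In Proposition \ref{prop:cycle}(3), suppose in addition that $I=\R$, $w=0$, and $\dot X=v$ wherever $X>0$. Then
\[
\frac1{2\pi n}\int_{\rm cycle}f\,dX=F_k+Bv^{2/3}+o(v^{2/3}).
\]
\end{proposition}

The proof occupies Appendix \ref{app:delay}. The idea is that, near the end of a branch, $r$ is quadratic in $y-y_*$. The memory term $h*r$ in \eqref{ode} is then of lower order, and what remains is a Riccati equation. Its solution blows up only after the block has passed $X_*$ by a distance of order $v^{2/3}$. Over this distance the force exceeds its value after the jump by about $(y_+-y_*)/C$.

\section{Proof of the Main Results}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:slip}]
Take $X=vt$ with the substrate initially at rest, and let $v\to0$. Proposition \ref{prop:ext} and parts (1), (2) of Proposition \ref{prop:cycle} produce a slip orbit. Uniqueness is proved in Appendix \ref{app:unique}. The remaining assertions follow from Proposition \ref{prop:apriori}(3), since $\Phi<X_*$ on $(-\infty,y_*)$.
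\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coulomb}]
We write $x$ also for $x^{\eps,v}$. By \eqref{scaling}, $x''=F-f$, and $|f|\le F_s$. This gives precompactness. Along a convergent sequence, $x''$ converges weak-$*$ in $L^\infty$. In the limit $|F-x''|\le F_s$, and $x''=0$ almost everywhere on $\{x'=0\}$. This proves the second half of \eqref{coulomb}.

We hold the block fixed after $\tau=T$. Proposition \ref{prop:ext} then gives trajectories of speed $O(v)$ with $\|w\|_{H^1}\le W$. Suppose that the limit has $x'>0$ on $[\tau_1,\tau_2]$; the case $x'<0$ is symmetric. Eventually $X$ increases on the corresponding time interval $I$, and
\begin{equation}\label{macro}
\eps\int_If\,dX=\int_{\tau_1}^{\tau_2}(F-x'')\,x'\,d\tau .
\end{equation}
The right side passes to the limit.

(a) By \eqref{work} and Proposition \ref{prop:cycle}(1), for every $\theta>0$ there is $\theta'>0$ such that
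\begin{equation}\label{robust}
\Big|\int_{\rm cycle}f\,dX-2\pi F_k\Big|\le\theta
\end{equation}
whenever the speed is at most $\theta'$ and $|w|\le\theta'$ while $X$ increases from $0$ to $X_*+2\pi$. Indeed, a sequence of counterexamples would be a slow sequence.

Apply this to all translates by multiples of $2\pi$. The time intervals involved have length at least one and bounded overlap. By Sobolev's inequality, the condition on $w$ fails for at most $O(W^2/\theta'^2)$ of them. These cycles, and a bounded number at the ends of $I$, contribute $O(\eps)$ to \eqref{macro}. Letting $\eps,v\to0$ and then $\theta\to0$, we obtain
\[
\int_{\tau_1}^{\tau_2}(F-x''-F_k)\,x'\,d\tau=0 .
\]
Since $[\tau_1,\tau_2]$ is any interval on which $x'>0$, (a) follows.

(b) Multiply the inequality of Proposition \ref{prop:apriori}(2) by $\eps$. Since $|I|\le T/(\eps v)$, its right side tends to zero. Hence $\int_{\tau_1}^{\tau_2}(F-x''-F_0)x'\,d\tau\ge0$ in the limit.

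(c) We work on $[0,\tau_1]$ with $\tau_1<\tau_0$, and allow constants to depend on $F$ and $\tau_1$. By (iii), $V''>0$ on an interval around $0$ which $V'$ maps onto $(-F_s,F_s)$. Let $y_F(\tau)$ be the point of that interval with $V'(y_F)=F$. Put
\begin{align*}
\mathcal E:={}&\frac{x'^2}{2\eps}+\frac12\|\Pi\|^2+\frac12\|\Omega\varphi-F\Omega^{-1}\rho\|^2+V(y)-V(y_F)-F(y-y_F)\\
={}&H-FX+\tfrac12CF^2-V(y_F)+Fy_F .
\end{align*}
Then $\mathcal E(0)=0$. As long as $|y-y_F|$ is below a small fixed number, $\mathcal E\gtrsim x'^2/\eps+(y-y_F)^2$. With $\beta:=\Phi'(y_F)/V''(y_F)$, and using $f-F=-x''$,
\[
\frac{d\mathcal E}{d\tau}=-F'\,\big(X-\Phi(y_F)\big)=-F'r+\beta F'x''+O\big((y-y_F)^2\big).
\]
Proposition \ref{prop:apriori}(1) gives $\int_0^Tr^2\,d\tau\lesssim v$. We integrate the term $\beta F'x''$ by parts. For $\mathcal E^*(\tau):=\max_{[0,\tau]}\mathcal E$ this gives
\[
\mathcal E^*(\tau)\lesssim\sqrt v+\sqrt{\eps\,\mathcal E^*(\tau)}+\int_0^\tau\mathcal E^* .
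\]
By Gronwall's inequality, $\mathcal E^*\lesssim\eps+\sqrt v$. So $|y-y_F|$ stays small up to $\tau_1$, and $x'\to0$ on $[0,\tau_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
For (b), take $I=[0,t]$ in Proposition \ref{prop:apriori}(2), divide by $vt$ and let $t\to\infty$.

For (d), parts (1) and (3) of Proposition \ref{prop:cycle} show that, for all sufficiently small $v$, \eqref{hyp} holds before the first cycle and is passed from each cycle to the next. Proposition \ref{prop:delay} then applies to every sequence $v\to0$ with any choice of cycles. Its error term is therefore uniform over the cycles, which gives \eqref{law}.

Call a trajectory {\it steady} if $w=0$ and $X=vt$ on all of $\R$. For fixed $v$ and any initial state, $w(t)\to0$ as $t\to\infty$. Hence the translates $y(\cdot+2\pi j/v)-2\pi j$ accumulate, as $j\to\infty$, only at steady trajectories. So for (a) and (c) it suffices to estimate the mean of $f$ over one period, uniformly over steady trajectories. Thus (c) follows from Propositions \ref{prop:cycle}(1) and \ref{prop:delay}.

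Let $\eta\le1$. By Proposition \ref{prop:apriori}(3) all frozen solutions are constant. By (C), $y-\Phi^{-1}(X)\to0$ uniformly on $\R$. The function $V'(\Phi^{-1}(X))$ is the derivative of the periodic function $E_X(\Phi^{-1}(X))$, so its mean is zero. Hence $\bar f(v)\to0$.

Let $\eta<1$. By the last paragraph, $\sup_t|y(t)-y(t-s)|\to0$ for each $s$. The function $\nu:=\dot y-v/\Phi'(y)$ is bounded. By \eqref{ids} and $\int g=C$, it satisfies $\nu+g*(V''(y)\nu)=o(v)$ uniformly. For fixed $t$ we apply $R_{\bar y}$ with $\bar y=y(t)$, and find
\[
|\nu(t)|\lesssim o(v)+\|\nu\|_\infty\int_0^\infty k(s)\,|V''(y(t-s))-V''(y(t))|\,ds .
\]
The integral tends to zero uniformly in $t$, so $\|\nu\|_\infty=o(v)$. Therefore
\[
\dot f=v\,\frac{V''(y)}{\Phi'(y)}+o(v),\qquad -r=\Gamma*\dot f=\gamma v\,\frac{V''(y)}{\Phi'(y)}+o(v).
\]
In particular $y-\Phi^{-1}(X)=O(v)$, and so $G=-E_X(\Phi^{-1}(X))+O(v^2)$. Integrating \eqref{balance} over one period gives the formula in (a).
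\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:ker}}\label{app:ker}
We claim that $a=c\,\delta_0+a_1(t)\,dt\in\mathcal A$ is invertible if $c\ne0$ and $\hat a(\omega)\ne0$ for $\operatorname{Im}\omega\ge0$. We use Brandenburg's argument \cite{Br}. Up to an equivalent norm, $\mathcal A$ is a Banach algebra. Splitting the convolution at $t/2$ shows that $\|a*a\|_{\mathcal A}\lesssim\|a\|_{\mathcal A}\|a\|_1$, where $\|\cdot\|_1$ is the total variation. Applied to powers of $a$, this bounds the spectral radius by $\|a\|_1$. So every character of $\mathcal A$ extends to $\mathbb C\delta_0+L^1(0,\infty)$. The characters of the latter algebra are $a\mapsto c$ and $a\mapsto\hat a(\omega)$, $\operatorname{Im}\omega\ge0$. Gelfand's theorem proves the claim.

Next,
\begin{equation}\label{ghat}
\hat g(\omega)=C+i\omega\hat\Gamma(\omega)=\frac2\pi\int_0^{\omega_m}\frac{\lambda^2\sigma(\lambda)}{\lambda^2-\omega^2}\,d\lambda ,
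\end{equation}
where the last formula holds for $\operatorname{Im}\omega>0$ and for real $\omega$ with $|\omega|>\omega_m$. By (ii), for $\omega\ne0$ in the closed upper half-plane there are three cases:
\begin{itemize}
\item if $\omega$ is purely imaginary, then $0<\hat g(\omega)<C$;
\item if $\omega$ is real and $|\omega|\ge\omega_m$, then $-C_*\le\hat g(\omega)<0$;
\item otherwise $\hat g(\omega)$ is not real.
\end{itemize}
Also $\hat g(0)=C$. If $1+CV''(\bar y)>0$, then by (iv) the function $1+V''(\bar y)\hat g$ has no zeros. This proves (1).

The same list, together with $\hat\Gamma(0)=\gamma$, shows that $\hat\Gamma$ has no zeros. The elements
\[
N:=C\delta_0-g+\Gamma,\qquad N_1:=\gamma\delta_0-\Gamma+\Gamma_1
\]
of $\mathcal A$ have transforms $(1-i\omega)\hat\Gamma$ and $(1-i\omega)\hat\Gamma_1$. Hence $N$ is invertible and $\Gamma_1=N_1*N^{-1}*\Gamma$. Define $h:=\delta_0-\kappa N_1*N^{-1}$. The atoms at the origin cancel, so $h$ is a function with $|h|\lesssim k$.

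Let $w=0$. Then $r=-\Gamma*\dot f$ and $\Gamma*f=\gamma f-\Gamma_1*\dot f$. Consequently
\[
y+h*r=y+r+\kappa\,\Gamma_1*\dot f=X-\kappa\,\Gamma*f .
\]
The derivative of the right side is $\dot X+\kappa r$. \qed

\section{Proof of Proposition \ref{prop:apriori}}\label{app:apriori}
Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R)$. Put $A_+=V''(0)$ and $A_-=-V''(\pi)$. Since $\dot f=V''(y)\dot y$ and $-A_-\le V''\le A_+$,
\begin{equation}\label{sector}
(\dot f-A_+\dot y)(\dot f+A_-\dot y)\le0 .
\end{equation}
The function $p(\omega):=\operatorname{Re}\big[(1+A_+\hat g)\overline{(1-A_-\hat g)}\big]$ is continuous on $\R$ and tends to $1$ at infinity. For $|\omega|\ge\omega_m$ we have $p\ge1-A_+C_*>0$, by \eqref{ghat} and (iv). So $p$ is bounded below by a positive constant outside a compact set on which $\sigma>0$. Hence $p+K\sigma\ge c_0>0$ on $\R$ for some $K>0$. By Plancherel's theorem, for real $a\in L^2$,
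\begin{equation}\label{freq}
c_0\|a\|^2\le\langle a+A_+g*a,\ a-A_-g*a\rangle+K\langle a,\Gamma*a\rangle .
\end{equation}

Let $\chi$ be Lipschitz with compact support and $0\le\chi\le1$. Take $a=\chi\dot f$, and put
\[
D:=\|g*a-\chi\,g*\dot f\|+\|\Gamma*a-\chi\,\Gamma*\dot f\|+\|\chi(\dot X-\dot w)\|+\|\chi w\| .
\]
By \eqref{ids}, $\|g*a+\chi\dot y\|\le D$ and $\|\Gamma*a+\chi r\|\le D$. In particular $\|\chi\dot y\|+\|\chi r\|\lesssim\|a\|+D$. By \eqref{sector}, the first term on the right of \eqref{freq} is at most a constant times $D(\|a\|+D)$. By \eqref{balance},
\[
\langle a,\Gamma*a\rangle=\int\chi^2(\dot G+f\dot X)\,dt+O(D\|a\|).
\]
We integrate $\chi^2\dot G$ by parts and absorb the terms $D\|a\|$. The result is
\begin{equation}\label{master}
\|\chi\dot y\|^2+\|\chi r\|^2\le c_1\int\chi^2f\dot X\,dt+c_W\|\dot\chi\|_{L^1}+c_2D^2 ,
\end{equation}
with $c_1,c_2>0$ independent of $W$. By Minkowski's inequality, the first two terms of $D$ are bounded by a multiple of
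\begin{equation}\label{comm}
\int_0^\infty k(s)\,\big\|(\chi(\cdot+s)-\chi)\,\dot y\big\|\,ds .
\end{equation}

(1) For $L\ge1$, let $S$ be the supremum of $\int_I(\dot y^2+r^2)$ over intervals of length $L$. It is finite, because $r$ is bounded and $\dot y\in L^\infty+L^2$. Let $\chi$ equal $1$ on such an interval and fall linearly to zero over a distance $L$ on each side. Then $\chi(\cdot+s)-\chi$ is bounded by $\min(1,s/L)$ and supported in six intervals of length $L$. So \eqref{comm} is $O(\sqrt{S/L})$, and \eqref{master} gives
\[
S\le c_W(1+vL)+O(S/L).
\]
This proves (1) for all $L$ above a fixed constant, and hence for all intervals.

(2) Let $\chi$ equal $1$ on $I$, with linear ramps of length $1$. Now $\chi(\cdot+s)-\chi$ is supported in two intervals of length at most $\min(s,|I|)+2$. By (1), the integral \eqref{comm} is at most $c_W(1+\sqrt v\log(2+|I|))$. Thus
\begin{equation}\label{long}
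\int_I(\dot y^2+r^2)\le c_1\int_If\dot X+c_W\big(1+v\log^2(2+|I|)\big)+O(v^2|I|).
\end{equation}
Since $|y-X|\le c_W$, the function $y$ crosses at least $\frac1{2\pi}\int_I\dot X-c_W$ of the intervals $[y_*,2\pi-y_*]+2\pi j$ from left to right, during disjoint time intervals. In each crossing $\Phi(y)$ drops by $2(X_*-\pi)$ and $X$ does not decrease. So $r$ increases by at least $2(X_*-\pi)$, and the crossing contributes at least $(X_*-\pi)^2$ to $\int_I|r\dot r|$. As $|r\dot r|\lesssim r^2+\dot y^2+v^2$, the claim follows from \eqref{long}.

(3) For a frozen solution, (1) with $v=0$ gives $\dot f\in L^2(\R)$. Then $r=-\Gamma*\dot f$ is a convolution of two $L^2$ functions, and tends to zero at $\pm\infty$. The function $Y$ is bounded and continuous, and there are finitely many equilibria. So $Y$ converges at both ends. Apply \eqref{freq} with $a=\dot f$, and use \eqref{sector} and \eqref{balance}:
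\[
c_0\|\dot f\|^2\le K\big(G(+\infty)-G(-\infty)\big)=K\big(E_X(Y(-\infty))-E_X(Y(+\infty))\big).
\]
If $\dot f=0$, then $Y$ is constant by \eqref{eff}. \qed

\section{Proof of Proposition \ref{prop:delay}}\label{app:delay}
It suffices to prove the claim along a subsequence of any given sequence. Shift time so that $X-X_*=vt=:\xi$ during the cycle. Put
\[
z:=y-y_*,\qquad \psi(z):=X_*-\Phi(y_*+z)=bz^2+O(z^3),\qquad b:=\tfrac12C|V'''(y_*)| .
\]
With $e:=h*r$ and $q:=z+e$, equation \eqref{ode} reads
\begin{equation}\label{qeq}
\dot q=v+\kappa r,\qquad r=\xi+\psi(z).
\end{equation}
We choose first $\delta$ small, then $d$ small, then a large constant $\Lambda\ge1$, and finally let $v\to0$. Set $t_a:=-d/v$ and $t_b:=-\Lambda v^{-1/3}$.

The influence of the past is controlled by the bound
\begin{equation}\label{past}
\int_{-\infty}^{t_0}k(t-s)\big(|\dot y|+|r|\big)(s)\,ds\lesssim\frac1{1+t-t_0}+v\qquad(t\ge t_0).
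\end{equation}
To see this, cut $(-\infty,t_0]$ into intervals of length $1/v$. On each of them $\dot y$ and $r$ have $L^2$ norm $O(1)$, by Proposition \ref{prop:apriori}(1). By the Cauchy--Schwarz inequality, the most recent interval contributes $O((1+t-t_0)^{-1})$, and the $j$-th one before it contributes $O(vj^{-3/2})$.

\medskip\noindent{\bf Step 1: away from the end of the branch.}
Let $J$ be a subinterval of the cycle on which $|y-\bar y|\le2\theta$. Here $\bar y$ lies in a fixed compact subset of $\{\Phi'>0\}$, on which the constants in this step depend. By \eqref{ids},
\[
\dot y=R_{\bar y}*\Big(\dot X-g*\big((V''(y)-V''(\bar y))\dot y\big)\Big).
\]
Integrating over $J$ and using \eqref{past}, we get $\int_J|\dot y|\lesssim\log(1/v)+\theta\int_J|\dot y|$. For small $\theta$ it follows that $\int_J|\dot y|\lesssim\log(1/v)$. Since $|r|\lesssim k*|\dot y|$, also $\int_J|r|\lesssim\log(1/v)$.

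Consider the part of the cycle before $t_a$ and the part after $t_1+T_\theta$. By Proposition \ref{prop:cycle}, each is covered by a bounded number of such intervals $J$. On them, the distance of $y$ from the branch $y_0(X)$, respectively $y_n(X)$, is $O(|r|)$. So the time integral of this distance is $O(\log(1/v))$.

\medskip\noindent{\bf Step 2: pointwise bounds on $[t_a,t_b]$.}
Put $m:=\sqrt{|\xi|/b}$ and $z_0:=y_0(X)-y_*=-m+O(m^2)$. On $[t_a,t_b]$,
\[
v^{1/3}\lesssim m\lesssim\sqrt d,\qquad |\dot m|\lesssim\Lambda^{-3/2}m^2,\qquad |\dot z_0|\lesssim v/m .
\]
We claim that
\begin{equation}\label{sandwich}
-2m<z<-m/2\qquad\text{on }[t_a,t_b].
\end{equation}
By Proposition \ref{prop:cycle}(2), $z-z_0$ and $e$ tend to zero uniformly on $[t_a,t_a/2]$. So \eqref{sandwich} holds there, and so does $-\frac32m<q<-\frac34m$.

Suppose that \eqref{sandwich} holds up to a time $t\ge t_a/2$. For $t_a\le s\le t$ we have $|r(s)|\lesssim|\xi(s)|\le|\xi(t)|+\min(1,v(t-s))$. With \eqref{past}, this gives, for small $v$,
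\begin{equation}\label{ebound}
|e(t)|\lesssim m^2+\sqrt v,\qquad\text{and hence}\qquad|e(t)|\le m/20 .
\end{equation}
If $q=-\frac34m$, then $|z|\le0.8m$, so $r\le-bm^2/4$. If $q=-\frac32m$, then $|z|\ge1.45m$, so $r\ge bm^2$. Both $v$ and $|\dot m|$ are small multiples of $m^2$. So by \eqref{qeq}, $q$ cannot reach either barrier from inside. Then $-1.55m\le z\le-0.7m$, and \eqref{sandwich} follows by continuity.

\medskip\noindent{\bf Step 3: an integral bound on $[t_a,t_b]$.}
By \eqref{sandwich}, $r=\psi(z)-\psi(z_0)=-\alpha(z-z_0)$ with $\alpha\asymp m$. The function $\nu:=q-z_0$ satisfies $z-z_0=\nu-e$ and $\dot\nu=-\kappa\alpha(\nu-e)+O(v/m)$. For large $\Lambda$ it follows that, with some $c>0$,
\[
\frac{d}{dt}\frac{|\nu|}{m}\le-c|\nu|+O\Big(|e|+\frac v{m^2}\Big).
\]
Integration over $[t_a,t_b]$ gives $\int|\nu|\lesssim\log(1/v)+\int|e|$. On the other hand, by \eqref{past},
\[
\int|e|\lesssim\log(1/v)+\int|r|\lesssim\log(1/v)+\sqrt d\int|z-z_0| .
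\]
For small $d$ we conclude that $\int_{t_a}^{t_b}|z-z_0|\,dt\lesssim\log(1/v)$.

\medskip\noindent{\bf Step 4: the Riccati limit.}
Let $\lambda:=(\kappa^2b)^{1/3}$ and $s_*:=\zeta/\lambda$. In this step and the next,
\[
t_b\le t\le t_2:=\min\big(t_1,(s_*+1)v^{-1/3}\big).
\]
Put $\mu(t):=\max_{[t_b,t]}|z|$. Then $v^{1/3}\lesssim\mu\le\delta$. Arguing as for \eqref{ebound},
\begin{equation}\label{ebound2}
\max_{[t_b,t]}|e|\le c_3\mu(t)^2+O(\sqrt v)\le\mu(t)/10 .
\end{equation}
Here $c_3=\|h\|_1\sup_{|z|\le1}|\psi(z)|/z^2$, we have chosen $\delta\le\min(1,1/(20c_3))$, and the $O$-term may depend on $d$ and $\Lambda$. It follows that $\mu(t)\le\frac{10}9\max_{[t_b,t]}|q|$.

Define $Q(s):=v^{-1/3}q(sv^{-1/3})$. As long as $Q$ stays bounded, we have $t<t_1$ and $e=O(\sqrt v)$. Then \eqref{qeq} becomes
\[
Q'=\kappa(s+bQ^2)+o(1).
\]
By Step 2 the same equation holds on compact subsets of $(-\infty,-\Lambda]$, where $-Q\asymp\sqrt{|s|}$. Pass to a subsequence along which $Q(-\Lambda)$ converges. By continuous dependence, $Q$ converges locally uniformly to a solution $Q_\infty$ of $Q'=\kappa(s+bQ^2)$, for all $s<s_*+1$ before $Q_\infty$ blows up. This solution exists and is negative on $(-\infty,-\Lambda]$.

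Write $Q_\infty=-U'/(\kappa bU)$. Then $U''=-\lambda^3sU$. The sign of $Q_\infty$ shows that $U$ is bounded as $s\to-\infty$. Hence $U$ is a multiple of $\operatorname{Ai}(-\lambda s)$, and $Q_\infty(s)\to+\infty$ as $s\uparrow s_*$. In particular, $\liminf v^{1/3}t_1\ge s_*$.

\medskip\noindent{\bf Step 5: escape.}
Choose $s'\in(0,s_*)$ so close to $s_*$ that $Q_\infty(s')>1+\max_{[-\Lambda,0]}|Q_\infty|$. For small $\delta$ we have $\dot q\ge\kappa bz^2/2$ on $[0,t_2]$, so $q$ is nondecreasing there. For $t\ge s'v^{-1/3}$ this gives $\max_{[t_b,t]}|q|=q(t)$. By \eqref{ebound2}, $z\ge\frac89q$, and hence $\dot q\gtrsim q^2$. Therefore
\[
v^{1/3}t_2-s'\lesssim1/Q(s').
\]
Letting $v\to0$ and then $s'\to s_*$, we conclude that $v^{1/3}t_1\to s_*$.

\medskip\noindent{\bf Step 6: the work.}
Let $\tilde y$ equal $y_0(X)$ for $t\le0$, $y_*$ for $0<t\le t_1$, and $y_n(X)$ for $t>t_1$. We estimate $\int_{\rm cycle}|y-\tilde y|\,dt$. The parts treated in Steps 1 and 3 contribute $O(\log(1/v))$. For fixed $s'$, the intervals $[t_b,s'v^{-1/3}]$ and $[t_1,t_1+T_\theta]$ contribute $O(1)$. The remaining interval contributes at most $\delta(s_*-s'+o(1))v^{-1/3}$. So the integral is $o(v^{-1/3})$.

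Since $dX=v\,dt$, we obtain
\[
\int_{\rm cycle}f\,dX=2\pi nF_k+\int_{X_*}^{X_*+vt_1}\big(V'(y_*)-V'(y_n(X))\big)\,dX+o(v^{2/3}).
\]
Finally, $V'(y_*)-V'(y_+)=(y_+-y_*)/C$, and
\[
vt_1=(s_*+o(1))v^{2/3},\qquad s_*=\frac\zeta C\Big(\frac{2\gamma^2}{|V'''(y_*)|}\Big)^{1/3}.
\]
This gives the constant $B$ in \eqref{const}. \qed

\section{Uniqueness of the Slip Orbit}\label{app:unique}
We keep the notation $z,\psi,q$ of Appendix \ref{app:delay}. For a slip orbit, $r=\psi(z)$, and
\[
q=z+h*\psi(z),\qquad\dot q=\kappa\psi(z),\qquad q(-\infty)=z(-\infty)=0 .
\]
Fix a small $\delta$. By Proposition \ref{prop:apriori}(3), there is a first time $t_0$ at which $|z|=\delta$. On $(-\infty,t_0]$ the function $q$ is nondecreasing, and the first equation gives $\sup_{s\le t}|z(s)|\le2q(t)$. Hence $z=q+O(q^2)$ and $q(t_0)\ge\delta/2$. Since $0\le\dot q\lesssim q^2$, the function $q$ never vanishes there.

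While $q$ is below a small constant $q_0$, we therefore have $\dot q\asymp q^2$. The function $\dot z$ is bounded and $\dot z=\dot q-h*(\psi'(z)\dot z)$, so $|\dot z|\lesssim q^2$. Thus $z=Z(q)$, where $Z$ is Lipschitz on $(0,q_0]$ and $Z(q)=q+O(q^2)$. All constants are independent of the orbit.

Take two slip orbits, and let $\Delta:=\sup_{0<q\le q_0}|Z_1(q)-Z_2(q)|/q$. Fix $\bar q\le q_0$, and translate time so that $q_1(0)=q_2(0)=\bar q$. For $s\ge0$,
\[
\int_{1/\bar q}^{1/q_i(-s)}\ell_i(p)\,dp=s,\qquad\ell_i(p):=\frac1{\kappa p^2\,\psi(Z_i(1/p))} .
\]
We have $\ell_i\asymp1$ and $|\ell_1-\ell_2|\lesssim\Delta$. It follows that
\[
s\,q_i(-s)\lesssim1,\qquad\Big|\frac1{q_1(-s)}-\frac1{q_2(-s)}\Big|\lesssim\Delta s .
\]
Hence $|q_1-q_2|\lesssim\Delta\bar q$ on $(-\infty,0]$, and so $|z_1-z_2|\lesssim\Delta\bar q$ there. Therefore
\[
|Z_1(\bar q)-Z_2(\bar q)|=\big|h*(\psi(z_1)-\psi(z_2))(0)\big|\lesssim\Delta\bar q^{\,2}.
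\]
This means $\Delta\lesssim q_0\Delta$, so $\Delta=0$ for small $q_0$. The two orbits then agree on $(-\infty,0]$. By Gronwall's inequality applied to \eqref{eff}, they agree on $\R$. \qed

\section{The Two Substrates}\label{app:ex}
{\bf Continuum.} By even reflection, $\Gamma(t)$ is a positive multiple of $\int_0^\infty\cos(\lambda t)|\hat\rho(\lambda)|^2d\lambda$, where $\hat\rho$ is the Fourier transform of the Gaussian on $\R^3$. So $\Gamma$ and $\sigma$ are Gaussians, and (i) and (ii) hold with $\omega_m=\infty$.

\medskip\noindent{\bf Crystal.} Let $\omega(p)^2=\sum_{i=1}^3(2-2\cos p_i)$, and let $dp$ be normalized Lebesgue measure on the torus $\mathbb T^3$. Even reflection in the plane half a lattice spacing outside the surface gives
\[
\Gamma(t)=\int_{\mathbb T^3}\frac{1+\cos p_3}{\omega(p)^2}\,\cos(\omega(p)t)\,dp .
\]
We split the integral with a smooth cutoff near $p=0$.

Near $p=0$, the Morse lemma provides coordinates $p'$ with $\omega=|p'|$. In polar coordinates this part becomes $\int_0^\infty j(\lambda)\cos(\lambda t)\,d\lambda$. The function $j$ is smooth, even and compactly supported, with $j(0)=1/\pi^2$. So this part is a Schwartz function of $t$.

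Away from $p=0$, the phase $\omega$ is smooth, and its critical points, which lie in $\{0,\pi\}^3$, are nondegenerate. Stationary phase gives the bound $O(t^{-3/2})$ for any smooth amplitude. This covers the time derivatives of the second part and its integral over $[t,\infty)$. Thus (i) holds.

The image of the measure $(1+\cos p_3)\omega^{-2}dp$ under $\omega$ has the continuous density $\frac2\pi\sigma$. Hence $\gamma=\sigma(0)=\frac\pi2j(0)=1/(2\pi)$, and $\sigma$ vanishes from $\omega_m=\sqrt{12}$ on. Every value in $(0,\omega_m)$ is attained at a point $(a,a,a)$ with $0<a<\pi$. There $\nabla\omega\ne0$ and the weight is positive. This proves (ii).

Finally, $\int\omega^{-2}dp=0.252731\ldots$ is Watson's integral \cite{W}, and $\int(1-\cos p_3)\,\omega^{-2}dp=\frac16$ by symmetry. Shifting $p$ by $(\pi,\pi,\pi)$ in the formula for $C_*$, we get
\[
C=2\int\frac{dp}{\omega^2}-\frac16=0.338795\ldots,\qquad C_*=\int\frac{1+\cos p_3}{12-\omega^2}\,dp=\frac16 .
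\]
For $V=-A\cos y$ with $2.952\le A<6$, condition (iv) therefore holds and $1<\eta<2.04$. In particular, the contact is bistable.

\begin{thebibliography}{99}
\bibitem{BVST} A.~Benassi, A.~Vanossi, G.\,E.~Santoro and E.~Tosatti, Parameter-free dissipation in simulated sliding friction, {\it Phys. Rev. B} 82 (2010), 081401.
\bibitem{Br} L.\,H.~Brandenburg, On identifying the maximal ideals in Banach algebras, {\it J. Math. Anal. Appl.} 50 (1975), 489--510.
\bibitem{BD} L.~Bruneau and S.~De Bi\`evre, A Hamiltonian model for linear friction in a homogeneous medium, {\it Comm. Math. Phys.} 229 (2002), 511--542.
\bibitem{CN} C.~Caroli and P.~Nozi\`eres, Hysteresis and elastic interactions of microasperities in dry friction, {\it Eur. Phys. J. B} 4 (1998), 233--246.
\bibitem{Fi} D.\,S.~Fisher, Sliding charge-density waves as a dynamic critical phenomenon, {\it Phys. Rev. B} 31 (1985), 1396--1427.
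\bibitem{FG} J.~Fr\"ohlich and Z.~Gang, Emission of Cherenkov radiation as a mechanism for Hamiltonian friction, {\it Adv. Math.} 264 (2014), 183--235.
\bibitem{FF} C.~Fusco and A.~Fasolino, Velocity dependence of atomic-scale friction: a comparative study of the one- and two-dimensional Tomlinson model, {\it Phys. Rev. B} 71 (2005), 045413.
\bibitem{GD} P.~Gidoni and A.~DeSimone, On the genesis of directional friction through bristle-like mediating elements, {\it ESAIM Control Optim. Calc. Var.} 23 (2017), 1023--1046.
\bibitem{GLS} G.~Gripenberg, S.-O.~Londen and O.~Staffans, {\it Volterra Integral and Functional Equations}, Cambridge University Press, 1990.
\bibitem{HBH} J.\,S.~Helman, W.~Baltensperger and J.\,A.~Ho{\l}yst, Simple model for dry friction, {\it Phys. Rev. B} 49 (1994), 3831.
\bibitem{KK} A.~Komech and E.~Kopylova, Attractors of Hamilton nonlinear partial differential equations, arXiv:1907.06998.
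\bibitem{KSK} A.~Komech, H.~Spohn and M.~Kunze, Long-time asymptotics for a classical particle interacting with a scalar wave field, {\it Comm. Partial Differential Equations} 22 (1997), 307--335.
\bibitem{Mi} A.~Mielke, Emergence of rate-independent dissipation from viscous systems with wiggly energies, {\it Contin. Mech. Thermodyn.} 24 (2012), 591--606.
\bibitem{MT} A.~Mielke and L.~Truskinovsky, From discrete visco-elasticity to continuum rate-independent plasticity: rigorous results, {\it Arch. Ration. Mech. Anal.} 203 (2012), 577--619.
\bibitem{MR} E.\,F.~Mishchenko and N.\,Kh.~Rozov, {\it Differential Equations with Small Parameters and Relaxation Oscillations}, Plenum, 1980.
\bibitem{P} E.~Panizon, G.\,E.~Santoro, E.~Tosatti, G.~Riva and N.~Manini, Analytic understanding and control of dynamical friction, {\it Phys. Rev. B} 97 (2018), 104104.
\bibitem{Pr} L.~Prandtl, Ein Gedankenmodell zur kinetischen Theorie der festen K\"orper, {\it Z. Angew. Math. Mech.} 8 (1928), 85--106.
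\bibitem{To} G.\,A.~Tomlinson, A molecular theory of friction, {\it Phil. Mag.} 7 (1929), 905--939.
\bibitem{V} A.~Vanossi, N.~Manini, M.~Urbakh, S.~Zapperi and E.~Tosatti, Modeling friction: from nanoscale to mesoscale, {\it Rev. Mod. Phys.} 85 (2013), 529--552.
\bibitem{W} G.\,N.~Watson, Three triple integrals, {\it Quart. J. Math.} 10 (1939), 266--276.
\bibitem{Y} V.\,A.~Yakubovich, The method of matrix inequalities in the stability theory of nonlinear control systems, II, {\it Autom. Remote Control} 26 (1965), 577--592.
\end{thebibliography}

\end{document}
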